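\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}\newcommand{\pat}{\mathsf p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bes}{\Lambda^{\alpha,\beta/2}_{2,2}}

\begin{document}
\title{\large\bf CRITICAL EXPONENTS OF SELF-SIMILAR SETS\\ IN POLYNOMIAL TIME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

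\begin{abstract}
Kong and Lau asked for an effective way to determine the critical exponent
$\beta^*$ of the Besov spaces on a self-similar set, in particular on the
Sierpi\'nski carpet. We show that on every homogeneous self-similar set of
finite type, $\beta^*$ is the decreasing limit of bounds given by explicit
semidefinite programs on the approximating graphs. If the set carries a
sub-Gaussian diffusion, the error is doubly exponentially small in the level
of the graph. This leads to an algorithm with certified two-sided bounds,
which finds $k$ digits of the walk dimension of any generalized Sierpi\'nski
carpet in time polynomial in $k$. We also prove, with no symmetry assumption,
that the renormalized graph energies approach an almost periodic sequence at
an exponential rate.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\subset\mathbb R^d$ be a self-similar set with the open set condition
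(OSC), of dimension $\alpha$ and with normalized Hausdorff measure $\nu$. For
$\beta>0$, the Besov space $\Bes$ consists of the $u\in L^2(K,\nu)$ with
\[
\mathcal E^{(\beta)}[u]=\iint_{K\times K}
\frac{|u(\xi)-u(\eta)|^2}{|\xi-\eta|^{\alpha+\beta}}\,d\nu(\xi)d\nu(\eta)<\infty .
\]
The \emph{critical exponent} $\beta^*$ is the supremum of those $\beta$ for
which this space has a nonconstant element. Lipschitz functions show that
$\beta^*\ge2$. When $K$ carries a diffusion with sub-Gaussian heat kernel
estimates, $\beta^*$ is its walk dimension \cite{Jo,GHL1}.

On finitely ramified sets the walk dimension comes from a finite-dimensional
nonlinear eigenvalue problem \cite{Me,Sa}. No such reduction is known for the
Sierpi\'nski carpet. There $\beta^*=\log(8\rho)/\log3$, and Barlow and Bass
\cite{BB1} proved that the resistance $R_n$ across the $n$-th approximating
domain satisfies $\frac14\le R_n/\rho^n\le4$. Thus a problem with $8^n$ cells
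certifies $\rho$ to within $O(1/n)$. Numerical work gives $\rho\approx1.251$
\cite{BBS}; see also \cite{Kw}. Cao and Chen \cite{CC} proved that
$R_n/\rho^n$ converges. Even a geometric rate for this limit would leave the
cost of solving for $R_n$ cell by cell exponential in the number of digits
sought.

In \cite{KLW}, $\mathcal E^{(\beta)}$ was obtained as the boundary energy of a
random walk on the augmented tree of $K$. Kong and Lau \cite{KL} used the
resistances of that walk to characterize $\beta^*$ in the range
$\beta>\alpha$, and computed it in several examples by network reduction. They
pointed out the lack of an effective algorithm for $\beta^*$, and asked in
their last section for a technique that applies to the carpet. We give such an
algorithm here.

Throughout, $K$ is generated by $N\ge2$ similitudes with a common ratio $r$,
satisfies the OSC and is of \emph{finite type} (Section \ref{s2}). No symmetry
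or finite ramification is assumed, and $\beta^*\le\alpha$ is allowed. It is
convenient to work with the \emph{resistance factor}
\[
\rho^*=r^{\alpha-\beta^*},\qquad\text{so that}\qquad
\beta^*=\frac{\log(N\rho^*)}{\log(1/r)} .
\]
Let $Q$ be the operator that averages a function on cells over their parents.
We look for a quadratic form $E$ that is a sum of local nonnegative forms, each
seeing $m$ generations below a cell and its neighbors, such that
$\rho E-E\circ Q$ is again a sum of local nonnegative forms. For fixed $\rho$
this is a semidefinite feasibility problem with matrices of size $O(N^m)$. Let
$\rho_m$ be the infimum of the feasible $\rho$ (Definition \ref{d:rho}).

\begin{theorem}\label{t1}
The sequence $\rho_m$ is nonincreasing, and $\lim_m\rho_m=\rho^*$.
\end{theorem}

For the rate we need a diffusion. We say that $K$ satisfies (HK) if it is
connected and there are $\beta\ge2$, $A_0\ge2$ and a strongly local regular
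Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(K,\nu)$, with energy measures
$\Gamma$, having the following two properties. For each ball $B=B(\xi,s)$ in
$K$, with $B'=B(\xi,A_0s)$,
\begin{equation}\tag{PI}
\min_{c\in\mathbb R}\int_B(u-c)^2d\nu\le Cs^\beta\,\Gamma(u)(B'),
\qquad u\in\mathcal F,
\end{equation}
and there is $\phi\in\mathcal F$ with $1_B\le\phi\le1_{B'}$ and
\begin{equation}\tag{CS}
\int u^2d\Gamma(\phi)\le C\,\Gamma(u)(B')+Cs^{-\beta}\int_{B'}u^2d\nu,
\qquad u\in\mathcal F.
\end{equation}
Here functions in $\mathcal F$ are taken quasi-continuous. These Poincar\'e and
cutoff Sobolev inequalities follow from two-sided sub-Gaussian heat kernel
estimates with walk dimension $\beta$; see \cite{BBK,GHL2} and
\cite[Theorem 4.5]{KM}. The form need not be self-similar.

\begin{theorem}\label{t2}
Under {\rm(HK)} we have $\beta=\beta^*$, and there are $c,C>0$ such that for all
large $m$,
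\[
0\le\rho_m-\rho^*\le C\exp(-c\,r^{-m}).
\]
\end{theorem}

\begin{theorem}\label{t3}
There is an algorithm with the following properties. Its input is the neighbor
table of a connected $K$, a rational $\sigma_0\in(1/N,\,r^{-2}/N)$ and an
integer $k\ge2$.
\begin{enumerate}
\item[(i)] If it halts, it returns a rational interval of length at most
$2^{-k}$ that contains $\rho^*$.
\item[(ii)] If $K$ satisfies {\rm(HK)}, it halts after at most $k^C$ bit
operations, where $C$ does not depend on $k$.
\end{enumerate}
\end{theorem}

The algorithm does not use the constants in (HK), since both endpoints of the
interval come with finite certificates.

\begin{corollary}\label{c4}
The walk dimension, the spectral dimension and the resistance factor of every
generalized Sierpi\'nski carpet, in any dimension, can be computed to $k$
digits in time polynomial in $k$.
\end{corollary}

The estimate behind these results also controls the renormalization dynamics.
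Let $H_n$ be the energy of the graph of level-$n$ cells, and put
\begin{equation}\label{EM}
E^M_n[a]=\min\{(\rho^*)^MH_{n+M}[f]:\ Q^Mf=a\}.
\end{equation}
For a sequence of forms $X=(X_n)$, let $|X|$ be the least constant with
$|X_n[a]|\le|X|\,H_n[a]$ for all $n$ and $a$. A sequence $(z_M)$ is
\emph{almost periodic} if, for each $\varepsilon>0$, the integers $p\ge0$ with
$\sup_M|z_{M+p}-z_M|<\varepsilon$ have bounded gaps.

\begin{theorem}\label{t5}
Under {\rm(HK)} there are an almost periodic sequence $(\widetilde E^M)$ and
$\theta<1$ such that $|E^M-\widetilde E^M|\le C\theta^M$.
\end{theorem}

For carpets, convergence of the renormalized energies was obtained in
\cite{CC} from the uniqueness theorem of \cite{BBKT}, which rests on symmetry.
In our generality the energies need not converge (Example \ref{rect}).

Several ideas below come from elsewhere. Eigenvalue bounds from sub- and
super-eigenforms are familiar in the finitely ramified theory \cite{Me,Sa}.
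Exponential locality under block averaging goes back, on $\mathbb Z^d$, to
Gaw\c edzki and Kupiainen \cite{GK}, and an approximate renormalization method
for fractals appears in \cite{HHW}. Our proof of locality adapts the subspace
decomposition argument of Kornhuber, Peterseim and Yserentant \cite{KPY} for
the method of \cite{MP}. Replacing a Riccati equation by a matrix inequality is
standard in control theory \cite{Wi}, and limit retractions are standard in
holomorphic iteration \cite{Ab}. The point that makes these tools effective
here is that energy minimizers localize exponentially, \emph{uniformly up to
the critical exponent}. Since a self-similar graph has only polynomially many
patterns of radius $R$, polynomially many unknowns then give an error
$e^{-cR}$.

Section \ref{s2} introduces the local forms, and Section \ref{s3} proves
Theorem \ref{t1}. The localization estimate is in Section \ref{s4}. It is used
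in Section \ref{s5} for Theorems \ref{t2} and \ref{t3}, and in Section
\ref{s6} for Theorem \ref{t5}. Examples and open problems follow in Sections
\ref{s7} and \ref{s8}.

\section{Preliminaries}\label{s2}

Let $S_i$, $i\in\Sigma=\{1,\dots,N\}$, be the similitudes, normalized so that
$\operatorname{diam}K=1$. Then $Nr^\alpha=1$. For $x\in\Sigma^n$ the cell
$K_x=S_x(K)$ has measure $N^{-n}$, distinct cells of the same level meet in
null sets, and $\nu(B(\xi,s))\asymp s^\alpha$ for $s\le1$. A word is
\emph{below} $x$ if it begins with $x$.

\emph{Finite type} means that, for some $\gamma>0$, only finitely many maps
$S_x^{-1}S_y$ arise from words with $|x|=|y|=n$ and
$\operatorname{dist}(K_x,K_y)\le\gamma r^n$. After decreasing $\gamma$ we have
\begin{equation}\label{sep}
\operatorname{dist}(K_x,K_y)\le\gamma r^n\quad\Longrightarrow\quad
K_x\cap K_y\ne\emptyset .
\end{equation}
Join distinct $x,y\in\Sigma^n$ by an edge, written $x\sim y$, if their cells
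meet. These graphs are the horizontal levels of the augmented tree of
\cite{KL}. Let $\cN(x)$ consist of $x$ and its neighbors, and put
\[
b=\max_x\#\cN(x),\qquad K_x^*=\bigcup_{y\in\cN(x)}K_y,\qquad
\tau(x)=\{S_x^{-1}S_y:y\in\cN(x)\}.
\]
There are finitely many \emph{types} $\tau(x)$. The \emph{neighbor table} lists
the maps $s$ that occur in types, and records which of them, if any, equals
$S_i^{-1}sS_j$. It generates all the graphs, with their edges labelled by these
maps. The labelled ball of graph radius $4$ about $xi$ is determined by $i$ and
the one about $x$. Hence we can compute an $n_0$ such that every such labelled
ball already occurs at a level $n\le n_0$.

We identify $\ell(\Sigma^n)$ with step functions on $K$. For $u\in L^2(K,\nu)$,
$u_x$ is its mean on $K_x$, and $u_n=(u_x)_{x\in\Sigma^n}$. Thus
$Qu_{n+1}=u_n$. For $f\in\ell(\Sigma^n)$ put
\[
H_n[f]=\sum_{\{x,y\}:\,x\sim y}(f(x)-f(y))^2,\qquad
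V^m_n[f]=N^n\|f-f_{n-m}\|_{L^2}^2 .
\]
For a sequence of forms $F=(F_n)$ we write $F_n[u]=F_n[u_n]$, and we omit the
level when it is clear. By orthogonality,
\begin{equation}\label{V}
V^m=\sum_{j=0}^{m-1}N^j\,V^1\circ Q^j .
\end{equation}
For $f\in\ell(\Sigma^{n+m})$ and $x\in\Sigma^n$, let $f^x$ be the restriction
of $f$ to the \emph{patch} $\cN(x)\times\Sigma^m$, regarded as a function on
$\tau(x)\times\Sigma^m$.

\begin{definition}\label{d:rho}
The cone $\cP_m$ consists of the sequences $F=(F_l)_{l\ge m}$ of the form
\[
F_{n+m}[f]=\sum_{x\in\Sigma^n}F^{\tau(x)}[f^x],\qquad n\ge0,
\]
where each $F^\tau$ is a nonnegative quadratic form that vanishes on constants.
For $m\ge1$, $\rho_m$ is the infimum of the $\rho>0$ for which some $E$ satisfies
\begin{equation}\label{adm}
E-V^m\in\cP_m,\qquad \rho E-E\circ Q\in\cP_{m+1}.
\end{equation}
As usual $\inf\emptyset=\infty$.
\end{definition}

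Clearly $H\in\cP_0$ and $V^m\in\cP_m$. If $F\in\cP_m$, then $F$ and $F\circ Q$
both belong to $\cP_{m+1}$. The row $xw$ of the matrix of $F_{n+m}$ is
determined by $w$ and the labelled ball about $x$. Therefore a linear identity
between elements of $\cP_m$ holds for all $n$ once it holds for $n\le n_0$, and
\eqref{adm} is a finite semidefinite problem with rational coefficients when
$\rho$ is rational.

We also need locality at a given distance. Fix $o\in K$. For $x,y\in\Sigma^n$
put $d(x,y)=r^{-n}|S_x(o)-S_y(o)|$, and
\[
D_R(x)=\{y:d(x,y)\le R\},\quad K(x,R)=\bigcup_{y\in D_R(x)}K_y,\quad
\pat_R(x)=\{S_x^{-1}S_y:y\in D_R(x)\}.
\]
We call $\pat_R(x)$ the \emph{$R$-pattern} of $x$. Note that
$\cN(x)\subset D_2(x)$. A sequence of linear operators $T_n$ on functions on
$K$ is \emph{$R$-local at level $n$} if, for $x\in\Sigma^n$, $T_nu$ on $K_x$ is
obtained from $u$ on $K(x,R)$ by a rule which, after rescaling by $S_x$,
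depends only on $\pat_R(x)$. Ranges add under composition. An operator that is
$R$-local at level $n+1$ is $(rR+2)$-local at level $n$.

\begin{lemma}\label{depth}
Let $r^mR\le\gamma$ and $w\in\Sigma^m$. Then $D_R(xw)$ lies below $\cN(x)$, and
$\pat_R(xw)$ is determined by $\tau(x)$ and $w$. In particular there are
finitely many $R$-patterns. Suppose that $F_{n+i}=\sum_{x\in\Sigma^n}F^x$,
where $F^x\ge0$ vanishes on constants, involves only values below $D_R(x)$, and
is determined by $\pat_R(x)$. Then $F\in\cP_{m+i}$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{sep}. For the last, group the $F^x$
according to the ancestor of $x$ that lies $m$ levels higher.
\end{proof}

\begin{lemma}\label{absorb}
Let $K$ be connected and put $b_m=b^{12}N^{3m}$. Let $Z$ be a symmetric matrix
on $\Sigma^{n+m}$ with $Z1=0$ and off-diagonal entries of modulus at most
$\delta$.
\begin{enumerate}
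\item[(i)] If $Z(xw,yw')=0$ whenever $x,y\in\Sigma^n$ are at graph distance
greater than $4$, then $|Z[f]|\le\delta b_mH[f]$.
\item[(ii)] Suppose such a $Z$ is given for each $n$, and its row $xw$ is
supported in the patch of $x$ and determined by $\tau(x)$ and $w$. Then
$\delta b_mH\pm Z\in\cP_m$.
\end{enumerate}
Moreover, $H\in\cP_m$ has a rational representation in which every edge of
every patch has a weight in $[1/b,1]$.
\end{lemma}

\begin{proof}
Write $Z[f]=-\frac12\sum_{z,z'}Z(z,z')(f(z)-f(z'))^2$, and group the terms by
the ancestor $x$ of $z$. As $K$ is connected, the words of $\Sigma^{n+m}$ below
the graph ball of radius $4$ about $x$ span a connected graph with at most
$b^4N^m$ vertices. So each of the at most $b^4N^{2m}$ squares in the group is
bounded by $b^4N^m$ times the energy of that graph. An edge lies in at most
$b^4$ such graphs. This proves (i).

An edge lies in at most $b$ patches, and their number is determined by the type
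of the ancestor of either end and the position of the edge. Give the edge
weight $1/b$ in each of these patches, and split its remaining weight between
the ancestors of its two ends. This is the required representation of $H$.
Repeating the proof of (i) in each patch gives (ii).
\end{proof}

For connected $K$ it follows that $V^1\le CH$ and $H\circ Q\le CH$. Together
with Lemma \ref{depth} it also gives
\begin{equation}\label{range}
\sum_{d(x,y)\le R}(a(x)-a(y))^2\le CR^{3\alpha}H[a],\qquad R\ge1 .
\end{equation}

\section{Local forms and the critical exponent}\label{s3}

A sequence $f_n\in\ell(\Sigma^n)$ is \emph{compatible} if $Qf_{n+1}=f_n$. In
this section $\rho=r^{\alpha-\beta}$ with $\beta>0$. Equivalently,
$N\rho=r^{-\beta}>1$.

\begin{lemma}\label{besov}
{\rm(i)} If $F\in\cP_m$ and $u\in\Bes$, then $\sum_n\rho^nF_n[u]<\infty$.

{\rm(ii)} If $(f_n)$ is compatible and
$\sum_n\rho^n(H_n+V^1_n)[f_n]<\infty$, then $f_n=u_n$ for some $u\in\Bes$.
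\end{lemma}

\begin{proof}
Put $J(s)=\iint_{|\xi-\eta|\le s}|u(\xi)-u(\eta)|^2d\nu d\nu$. Jensen's
inequality gives $F_n[u]\le CN^{2n}J(3r^{n-m})$. Since
$\rho N^2=r^{-\alpha-\beta}$, (i) follows by summation.

In (ii), $\|f_n-f_{n-1}\|_{L^2}^2=r^{\beta n}\rho^nV_n^1[f_n]$. So the
martingale $f_n$ has a limit $u$ in $L^2$, and
$\sum_nr^{-\beta n}\|u-u_n\|_{L^2}^2<\infty$. By \eqref{sep},
\[
J(\gamma r^n)\le CN^{-n}\|u-u_n\|_{L^2}^2+CN^{-2n}H_n[u].
\]
Multiply by $r^{-(\alpha+\beta)n}$ and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If \eqref{adm} holds, it holds for every larger $\rho$. Also
$V^{m+1}=V^1+NV^m\circ Q$, so a multiple of $E$ satisfies \eqref{adm} with
$m+1$ in place of $m$. Hence $\rho_m$ is nonincreasing.

Suppose \eqref{adm} holds and $u\in L^2$ is nonconstant. Then $\rho^nE_n[u]$ is
nondecreasing in $n\ge m$. It is eventually positive, because $V^m_n[u]>0$ for
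some $n\ge m$. By Lemma \ref{besov}(i), $u\notin\Bes$. Hence $\rho_m\ge\rho^*$.

Now fix $\rho>\rho^*$, so that $\Bes$ contains only constants. For an edge
$e=\{x,y\}$, its \emph{descendants} of depth $j\ge0$ are the edges $\{xw,yw'\}$
with $|w|=|w'|=j$. Let $n_j(e)$ be their number, and put
$h(e)=\sum_{j\ge0}\rho^jn_j(e)$. Call $e$ \emph{weak} if $h(e)<\infty$, and
\emph{strong} otherwise. The value $h(e)$ depends only on $S_x^{-1}S_y$, so
$h\le h_0<\infty$ on weak edges. Descendants of weak edges are weak. Let
$F\in\cP_1$ be the sum of $V^1$ and the part of $H$ carried by strong edges.

\smallskip
\emph{Step 1: a compatible sequence with $\sum_n\rho^nF_n[f_n]<\infty$ is
constant.} Write $df(e)$ for the difference along $e$, and let
$W_n=\rho^n\sum h(e)|df_n(e)|^2$, summed over the weak edges of level $n$. The
children $e'$ of a weak edge $e$ satisfy
\[
\rho\sum_{e'}h(e')=h(e)-1\le(1-1/h_0)h(e).
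\]
Moreover $|df_{n+1}(e')|^2$ is at most $(1+\delta)|df_n(e)|^2$ plus $C_\delta$
times the terms of $V^1$ at the ends of $e'$. Every other weak edge of level
$n+1$ joins siblings or is a child of a strong edge. Therefore
\[
W_{n+1}\le(1+\delta)(1-1/h_0)W_n+C_\delta\rho^n\big(F_n[f_n]+F_{n+1}[f_{n+1}]\big).
\]
Taking $\delta$ small gives $\sum_nW_n<\infty$, and Lemma \ref{besov}(ii) applies.

\smallskip
\emph{Step 2: local inequalities.} For a strong edge $e=\{x,y\}$ of level $n$,
let $F^e$ retain the terms of $F$ that involve only words below $x$ or $y$. We
claim that for each $\varepsilon>0$ there is an $M$ such that
\begin{align}
V^1_1[f]&\le\varepsilon\sum_{j=1}^M\rho^jF_{1+j}[f],
&&f\in\ell(\Sigma^{1+M}),\label{la}\\
(f_x-f_y)^2&\le\varepsilon\sum_{j=1}^M\rho^jF^e_{n+j}[f],
&&f\in\ell(\Sigma^{n+M}).\label{lb}
\end{align}
Both inequalities persist when $M$ increases, and there are finitely many maps
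$S_x^{-1}S_y$, so we may consider one $e$ at a time. Suppose \eqref{lb} fails
for every $M$, and normalize the counterexamples by $f_x=0$, $f_y=1$. The terms
of $V^1$ bound their means on each fixed cell below $x$ or $y$. A diagonal
argument and Fatou's lemma give a compatible limit below $x$ and $y$ for which
the infinite sum in \eqref{lb} converges. By Step 1, applied in each of the two
cells, this limit is $0$ below $x$ and $1$ below $y$. Hence the sum of
$\rho^{\rm depth}$ over the strong descendants of $e$ is finite. Every weak
descendant descends from a weak child of a strong descendant, and $h\le h_0$ on
these children. So $h(e)<\infty$, a contradiction. For \eqref{la}, the same
limiting argument contradicts Step 1 directly.

\smallskip
\emph{Step 3.} Add \eqref{la}, applied in each cell of level $n-1$, and
\eqref{lb}, applied to each strong edge of level $n$. The left sides add up to
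$F_n[f]$. Each term on the right is counted at most $b$ times, and its
multiplicity is determined by the patch at level $n-1$. Thus, with
$E=\sum_{j=0}^{M-1}\rho^jF\circ Q^{M-1-j}$,
\[
b\varepsilon\rho E-F\circ Q^M\in\cP_{M+1}.
\]
Since $E\circ Q=F\circ Q^M+\rho E-\rho^MF$, we obtain
$(1+b\varepsilon)\rho E-E\circ Q\in\cP_{M+1}$. By \eqref{V},
$E-cV^M\in\cP_M$ for some $c>0$. So $\rho_M\le(1+b\varepsilon)\rho$, which
completes the proof.
\end{proof}

\section{Localization of energy minimizers}\label{s4}

Assume (HK), put $\rho=r^{\alpha-\beta}$, and fix $\sigma_0\in(1/N,r^{-2}/N)$.
From now on $c,C$ denote positive constants and $L$ denotes a radius. They may
change from line to line, and depend only on the IFS, $\sigma_0$ and the
constants in (HK).

For $x\in\Sigma^n$, let $H[f;x,R]$ be the part of $H[f]$ carried by edges with
both ends below $D_R(x)$. Put
\[
\|u\|^2_{x,R}=N^n\int_{K(x,R)}u^2d\nu,\qquad
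\omega_z(u)^2=N^{2|z|}\iint_{K_z^*\times K_z^*}|u(\xi)-u(\eta)|^2d\nu d\nu .
\]
Note that $|u_z-u_{z'}|\le\omega_z(u)$ if $z\sim z'$. We first transfer (PI) and
(CS) to the graphs, in a way that respects patterns.

\begin{lemma}\label{disc}
{\rm(i)} For each $R$ there are $C_R$ and $R'$ such that, for $x\in\Sigma^n$ and
$f\in\ell(\Sigma^{n+j})$,
\[
\min_{c}\|f-c\|^2_{x,R}\le C_R\,\rho^jH[f;x,R'].
\]
{\rm(ii)} There are functions $\psi_x$ on $K$ with
$b^{-1}1_{K_x}\le\psi_x\le1_{K_x^*}$ and $\sum_{x\in\Sigma^n}\psi_x=1$ almost
everywhere, such that $\psi_x\circ S_x$ is determined by $\pat_L(x)$, and
\begin{equation}\label{dcs}
\rho^j\sum_{z\in\Sigma^{n+j}}f(z)^2\omega_z(\psi_x)^2
\le C\rho^jH[f;x,L]+C\|f\|_{x,L}^2
\end{equation}
for all $j\ge0$ and $f\in\ell(\Sigma^{n+j})$.
\end{lemma}

\begin{proof}
Let $U_z$ be the open $\gamma r^{|z|}/3$-neighborhood of $K_z$ in $K$. By
\eqref{sep}, $U_z\subset K_z^*$, and $U_z$ meets $U_{z'}$ only if
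$z'\in\cN(z)$. The maximum of a bounded number of cutoffs from (CS) is a
function $\phi_z\in\mathcal F$ with $1_{K_z}\le\phi_z\le1_{U_z}$ and
\begin{equation}\label{cs}
\int u^2d\Gamma(\phi_z)\le C\Gamma(u)(U_z)+Cr^{-\beta|z|}\int_{U_z}u^2d\nu .
\end{equation}
Taking $u=1$ gives $\mathcal E[\phi_z]\le C\rho^{|z|}$. For
$f\in\ell(\Sigma^{n+j})$ let $\hat f=\sum_zf(z)\phi_z/\sum_z\phi_z$, and put
$g(z)=\sum_{z'\sim z}(f(z')-f(z))^2$. Strong locality and the chain rule give
\begin{equation}\label{hat}
\Gamma(\hat f)(U_z)\le C\rho^{n+j}g(z),\qquad
|\hat f-f(z)|^2\le g(z)\ \text{ on }U_z .
\end{equation}
Apply (PI) to $\hat f$ on $B(S_x(o),(R+2)r^n)$. Since $Nr^\beta\rho=1$ and
$N^{-j}\le\rho^j$, we obtain (i).

Next we prove \eqref{dcs} with $\phi_x$ in place of $\psi_x$. Let
$B_z=B(S_z(o),3A_0r^{|z|})$. By (PI),
\[
\omega_z(\phi_x)^2\le C\min\{1,\ \rho^{-n-j}\Gamma(\phi_x)(B_z)\},
\]
and the left side vanishes unless $z$ is below $D_L(x)$. On $B_z$, the function
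$\hat f$ is a convex combination of values of $f$ at bounded distance from $z$.
So (i) gives $f(z)^2\le2\inf_{B_z}\hat f^2+CH[f;z,L]$. The balls $B_z$ have
bounded overlap, and hence
\[
\sum_zf(z)^2\omega_z(\phi_x)^2\le
C\rho^{-n-j}\int\hat f^2d\Gamma(\phi_x)+CH[f;x,L].
\]
Now \eqref{cs} and \eqref{hat} give the desired bound.

This bound involves only $\nu$ and the cells in $K(x,L)$. Choose one word
$\bar x$ for each $L$-pattern. For $x$ with that pattern, let
$\varphi_x=\phi_{\bar x}\circ S_{\bar x}\circ S_x^{-1}$ on $K_x^*$, and
$\varphi_x=0$ elsewhere. Then $\varphi_x$ satisfies the same bound. Finally set
$\psi_x=\varphi_x/\sum_y\varphi_y$. The denominator lies in $[1,b]$ almost
everywhere, so $\omega_z(\psi_x)\le C\sum_{y\in D_L(x)}\omega_z(\varphi_y)$.
This proves (ii), with a larger $L$.
\end{proof}

We treat two kinds of energy at once. Put
\[
\cH_n[u]=\sum_{j\ge0}w_jH_{n+j}[u],\qquad \bar w=\sum_{j\ge0}w_j\rho^{-j},
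\]
in either of the following cases.
\begin{enumerate}
\item[(a)] $w_j=\sigma^j$ with $\sigma_0\le\sigma<\rho$. Then
$\bar w=\rho/(\rho-\sigma)$. The domain is
$\cD_n=\{u\in L^2:\cH_n[u]<\infty\}$.
\item[(b)] $w_M=\rho^M$ and all other weights vanish. Then $\bar w=1$. The
domain is $\cD_n=\ell(\Sigma^{n+M})$, and every function that we construct is
replaced by its means on level $n+M$.
\end{enumerate}
In case (a), $\cH_0$ is the horizontal energy of the random walk of \cite{KL}
with return ratio $1/(N\sigma)$. \emph{All constants below are independent of
$\sigma$ and $M$.} The localized energy $\cH[u;x,R]$ is defined in the same way
as $H[f;x,R]$.

\begin{lemma}\label{multi}
For $x\in\Sigma^n$ and $u\in\cD_n$,
\begin{align}
\bar w\min_c\|u-c\|^2_{x,R}&\le C_R\,\cH[u;x,R'],\label{P}\\
\cH_n[\psi_xu]&\le C\,\cH[u;x,L]+C\bar w\|u\|^2_{x,L}.\label{Leib}
\end{align}
\end{lemma}

\begin{proof}
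Let $s_z^2$ be the variance of $u$ on $K_z$, and let $T_j=\sum s_z^2$, summed
over the $z\in\Sigma^{n+j}$ below $D_R(x)$. In case (b), $T_M=0$. In case (a),
expand the variances in martingale differences and use the connectedness of
the graph on each set of siblings. This gives
\[
T_j\le C\sum_{i\ge1}N^{-i}H[u_{n+j+i};x,R].
\]
Since $N\sigma\ge N\sigma_0>1$, in both cases
\begin{equation}\label{T}
\sum_jw_jT_j\le C\,\cH[u;x,R].
\end{equation}
If $c$ is the mean of $u$ on $K(x,R)$, then
$\|u-c\|_{x,R}^2=\|u_{n+j}-c\|_{x,R}^2+N^{-j}T_j$. Multiply by $w_j\rho^{-j}$
and sum. Lemma \ref{disc}(i) and \eqref{T} give \eqref{P}.

For $z\sim z'$ we have
\[
|(\psi_xu)_z-(\psi_xu)_{z'}|\le|u_z|\,\omega_z(\psi_x)+|u_z-u_{z'}|+s_z+s_{z'},
\]
and the left side vanishes unless $z$ or $z'$ is below $\cN(x)$. So
\eqref{Leib} follows from \eqref{dcs} and \eqref{T}.
\end{proof}

Let $W_n=\{g\in\cD_n:g_n=0\}$. By \eqref{P} and Fatou's lemma, $\cH_n$ makes
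$W_n$ a Hilbert space. The minimizer of $\cH_n$ with prescribed level-$n$ means
is the extension orthogonal to $W_n$. The next proposition is the main estimate
of the paper.

\begin{proposition}\label{loc}
There is $\theta<1$ with the following property. For every $q\ge1$ there are
linear maps $\cI_n:\ell(\Sigma^n)\to\cD_n$, which are $Cq$-local at level $n$,
such that $(\cI_na)_n=a$, $\cI_n1=1$, and
\begin{align}
\cH_n[\cI_na]&\le C\bar wH[a],\label{I1}\\
|\cH_n(\cI_na,g)|&\le C\theta^q\big(\bar wH[a]\,\cH_n[g]\big)^{1/2},
\qquad g\in W_n.\label{I2}
\end{align}
\end{proposition}

\begin{proof}
\emph{A first extension.} By \cite{Sc}, the open set $O$ in the OSC can be
chosen to meet $K$. Fix a word $v$ such that $O$ contains the closed
$2r^{|v|}$-neighborhood of $K_v$. Other cells of level $n$ miss $S_x(O)$, so all
neighbors of $xv$ are below $x$. Hence $\chi_x=\psi_{xv}/(\psi_{xv})_x$ is
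supported in $K_x$ and has mean $1$ there. By \eqref{dcs} with $f=1$, both
$\cH_n[\psi_x]$ and $\cH_n[\chi_x]$ are at most $C\bar w$. Put
\[
Ja=\sum_xa(x)\chi_x,\qquad\Psi a=\sum_xa(x)\psi_x,\qquad
\cI^0a=\Psi a+J\big(a-(\Psi a)_n\big).
\]
Then $(Ja)_n=a$ and $\cH_n[Ja]\le C\bar w\sum_xa(x)^2$. On $K_x^*$ we have
$\Psi a-a(x)=\sum_{y\in D_4(x)}(a(y)-a(x))\psi_y$. With \eqref{range}, this shows
that $\cI^0$ has all the required properties except \eqref{I2}.

\emph{A stable decomposition.} Let $W^x$ be the space of $g\in W_n$ that vanish
outside $K(x,2)$. For $g\in W_n$ put
\[
g^{(x)}=\psi_xg-J\big((\psi_xg)_n\big)\in W^x .
\]
Then $\sum_xg^{(x)}=g$. Since $g$ has mean zero on every cell of level $n$,
Lemma \ref{multi} gives
$\cH_n[g^{(x)}]\le C\cH[g;x,L]+C\bar w\|g\|_{x,L}^2\le C\cH[g;x,L']$. Therefore
\begin{equation}\label{stable}
\sum_x\cH_n[g^{(x)}]\le C_0\cH_n[g].
\end{equation}

\emph{Iteration.} Let $P_x:\cD_n\to W^x$ be the $\cH_n$-orthogonal projection,
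and let $P=\sum_xP_x$. The operator $P$ is $L$-local, symmetric for $\cH_n$, and
vanishes on constants. Since $\cH_n[P_xu]\le\cH[u;x,4]$,
\[
0\le\cH_n(Pu,u)=\sum_x\cH_n[P_xu]\le C_1\cH_n[u].
\]
For $g\in W_n$, \eqref{stable} and the Cauchy--Schwarz inequality give
\[
\cH_n[g]=\sum_x\cH_n(P_xg,g^{(x)})\le\big(\cH_n(Pg,g)\,C_0\cH_n[g]\big)^{1/2}.
\]
So $T=1-P/C_1$ does not increase $\cH_n$, preserves the level-$n$ means, and has
norm at most $\theta=1-1/(C_0C_1)$ on $W_n$. Take $\cI_n=T^q\cI^0$. Then
$\cH_n(\cI_na,g)=\cH_n(\cI^0a,T^qg)$, which yields \eqref{I2}.
\end{proof}

\section{The rate of convergence and the algorithm}\label{s5}

Let $K$ be connected and $\sigma\ge\sigma_0$. We call $X$ \emph{feasible}, with
parameter $t\ge0$, if
\begin{equation}\label{feas}
A:=X-tH\in\cP_m,\qquad Y:=H\circ Q+\sigma X-X\circ Q\in\cP_{m+1}.
\end{equation}
For example $X=H$ is feasible, with $Y=\sigma H$. An \emph{interpolation of
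depth $m$} is a sequence of linear maps
$I:\ell(\Sigma^{n+m})\to\ell(\Sigma^{n+m+1})$ with $QI=\mathrm{id}$ and $I1=1$,
such that the values of $Ia$ below $x\in\Sigma^n$ are given by $I^{\tau(x)}a^x$
for some matrices $I^\tau$. For a sequence of forms $F$, put
\[
\tr F=\sum_{n=0}^{n_0}\operatorname{trace}F_{n+m}.
\]
One feasible set provides bounds on both sides. The next lemma does not use (HK).

\begin{lemma}\label{cert}
Let $X$ be feasible.
\begin{enumerate}
\item[(i)] If $t>1$, then $\rho^*\le\rho_m\le\sigma t/(t-1)$.
\item[(ii)] If $\tr(Y\circ I)\le1/(2b_m)$ for some interpolation $I$ of depth
$m$, then $\sigma\le\rho^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sigma X-(1-1/t)X\circ Q=Y+t^{-1}A\circ Q\in\cP_{m+1}$. By Lemma
\ref{absorb}(ii), $CX-V^m\in\cP_m$ for some $C$ depending on $m$. So \eqref{adm}
holds with $\sigma t/(t-1)$ in place of $\rho$, and Theorem \ref{t1} applies.

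(ii) The form $Y\circ I$ is nonnegative and vanishes on constants. The row $xw$
of its matrix is supported below the labelled ball of radius $4$ about $x$, and
is determined by that ball and $w$. Every entry therefore occurs at some
$n\le n_0$, and has modulus at most $\tr(Y\circ I)$. Lemma \ref{absorb}(i) gives
$Y\circ I\le H/2$, that is,
\[
\tfrac12H[a]+\sigma X[Ia]\le X[a].
\]
Iterating, $\sum_j\sigma^jH[I^ja]\le2X[a]$. Take $a$ nonconstant. The sequence
$I^ja$ is compatible and $V^1\le CH$, so Lemma \ref{besov}(ii) gives
$\sigma\le\rho^*$.
\end{proof}

\begin{proposition}\label{good}
Assume {\rm(HK)}. Let $\sigma_0\le\sigma<\rho$ and $\bar w=\rho/(\rho-\sigma)$,
and suppose that $s:=C\bar w\exp(-cr^{-m})\le\frac12$. Then there are a feasible
$X^\circ\le C\bar wH$ with parameter $t=c\bar w$, and an interpolation $I^\circ$
of depth $m$, such that every feasible $X$ satisfies
\begin{equation}\label{gap}
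\tr(Y\circ I^\circ)\le\tr X^\circ-\tr X+C\bar wN^ms .
\end{equation}
\end{proposition}

\begin{proof}
Use Proposition \ref{loc} in case (a). Choose $q\asymp r^{-m}$ so that all the
ranges below are at most $\gamma r^{-m}$. Put $G[a]=\cH_n[\cI_na]\le C\bar wH[a]$.
By \eqref{P},
\[
\bar w\sum_{y\sim x}(a(x)-a(y))^2\le C\,\cH[\cI_na;x,L].
\]
Sum over $x$. Each term of $\cH_n$ is counted a bounded number of times, and its
multiplicity is determined locally. Lemma \ref{depth} gives
\begin{equation}\label{Glow}
G-c\bar wH\in\cP_m .
\end{equation}
For $a\in\ell(\Sigma^{n+1})$ let $h=\cI_nQa$ and $g=\cI_{n+1}a-h\in W_n$. Since
$\cH_n=H_n+\sigma\cH_{n+1}$,
\begin{equation}\label{pyth}
H[Qa]+\sigma G[a]=\cH_n[h+g]=G[Qa]+\cH_n[g]+Z[a],\qquad Z[a]=2\cH_n(h,g).
\end{equation}
By Lemma \ref{depth}, the form $a\mapsto\cH_n[g]$ belongs to $\cP_{m+1}$. Also
$\cH_n[g]\le C\bar wH[a]$, so \eqref{I2} gives $|Z[a]|\le C\bar w\theta^qH[a]$.
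The matrix of $Z$ is $Cq$-local and annihilates constants, and its entries are
at most $C\bar w\theta^q$ in modulus. As $b_{m+1}\theta^q\le C\exp(-cr^{-m})$,
Lemma \ref{absorb}(ii) gives $s\sigma H+Z\in\cP_{m+1}$.

Put $X^\circ=(1-s)G+sH$. By \eqref{pyth},
\[
(H\circ Q+\sigma X^\circ-X^\circ\circ Q)[a]=(1-s)(\cH_n[g]+Z[a])+s\sigma H[a],
\]
and this form belongs to $\cP_{m+1}$. With \eqref{Glow}, $X^\circ$ is feasible
with $t=c\bar w$.

Let $X$ be any feasible form and $u\in\cD_n$, $n\ge m$. Iterate
$X_n[u]\le H_n[u]+\sigma X_{n+1}[u]$. Since $X$ is bounded by a multiple of $H$
and $\sigma^jH_{n+j}[u]\to0$, we get $X_n[u]\le\cH_n[u]$. Now let
$I^\circ a=(\cI_na)_{n+1}$. Then
\[
Y[I^\circ a]=H[a]+\sigma X[I^\circ a]-X[a]\le\cH_n[\cI_na]-X[a]=G[a]-X[a].
\]
Take traces, and use $\tr G-\tr X^\circ\le s\tr G\le C\bar wN^ms$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For each $\sigma\in[\sigma_0,\rho)$, Proposition \ref{loc} gives nonconstant
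functions in $\cD_n$. By Lemma \ref{besov}(ii), $\rho\le\rho^*$. Next let
$\delta=\exp(-\frac c2r^{-m})$, with $c$ as in the definition of $s$, and take
$\sigma=\rho-\delta$. For large $m$, Proposition \ref{good} applies and gives
$t\asymp1/\delta$. By Lemma \ref{cert}(i), $\rho^*\le\rho_m\le\rho+C\delta$.
Thus $\rho=\rho^*$, and the estimate follows.
\end{proof}

We use the following theorem of Gr\"otschel, Lov\'asz and Schrijver, as stated
in \cite[Theorem 1.1]{dKV}. Suppose a semidefinite program has rational data and
a known rational feasible point. Suppose also that, in the affine space of the
equality constraints, the feasible set lies between two balls about this point
with known rational radii $R_1\le R_2$. Then a rational, exactly feasible,
$\varepsilon$-optimal point can be found in time polynomial in the size of the
data, $\log(R_2/R_1)$ and $\log(1/\varepsilon)$.

\begin{proof}[Proof of Theorem \ref{t3}]
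We represent a form that vanishes on constants by its matrix with one row and
column deleted. The unknowns in \eqref{feas} are $t$, $A^\tau$ and $Y^\tau$. We
add the constraints that they are all at most $\Theta=8b\,4^m2^k$. For
$\sigma_0\le\sigma\le m$, the point $t=\frac12$, $A=H/2$, $Y=\sigma H$ is
feasible. With the representation of $H$ from Lemma \ref{absorb}, the matrices
of $H$ in $\cP_m$ and $\cP_{m+1}$ have eigenvalues in $[b^{-3}N^{-2m-2},2b]$.
This gives explicit $R_1$ and $R_2$, so the quoted theorem applies.

\smallskip
\emph{The test for $\sigma$.} Find a feasible $X$ that maximizes $\tr X$ to
within $1/(4b_m)$. Then minimize $\tr(Y\circ I)$ over all interpolations $I$ of
depth $m$. This is a rational least squares problem, which we solve exactly.
Accept $\sigma$ if the minimum is at most $1/(2b_m)$.

\smallskip
\emph{The algorithm.} For each integer $m>\sigma_0$ in turn, put
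$\delta=2^{-k-m}$ and do the following.
\begin{enumerate}
\item Bisect $[\sigma_0,m]$, keeping the right half if the midpoint is accepted
and the left half otherwise, until the length is at most $\delta$. Let
$\sigma_-$ be the left endpoint.
\item If $\sigma:=\sigma_--\delta\ge\sigma_0$, maximize $t$ for this $\sigma$ to
within $1$. If $t>1$, put $\sigma_+=\sigma t/(t-1)$.
\item If $\sigma_+$ is defined and $\sigma_+-\sigma_-\le2^{-k}$, return
$[\sigma_-,\sigma_+]$ and halt.
\end{enumerate}
Since $\sigma_0<\rho^*$, statement (i) follows from Lemma \ref{cert}.

Assume (HK). Let $m$ exceed a constant depending on $K$ and $\sigma_0$, and let
$r^{-m}\ge C(k+m)$ with $C$ large. For $\sigma\in[\sigma_0,\rho^*-\delta]$ we
have $\bar w\le\rho^*2^{k+m}$. So Proposition \ref{good} applies, and the last
term in \eqref{gap} is at most $1/(4b_m)$. Each local piece of
$A^\circ=X^\circ-tH$, or of the corresponding $Y^\circ$, is dominated by the
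whole form, and so has norm at most $C\bar w\le\Theta$. Thus $X^\circ$ satisfies
the added constraints, and \eqref{gap} shows that $\sigma$ is accepted.

It follows that $\rho^*-2\delta\le\sigma_-\le\rho^*$. In step 2 we therefore have
$\delta\le\rho^*-\sigma\le3\delta$, and Proposition \ref{good} gives
$t\ge c/\delta-1$. Hence $\sigma_+-\sigma_-\le C\delta\le2^{-k}$, and the
algorithm halts.

The first such $m$ has $r^{-m}=O(k)$, so all matrices have size
$O(N^m)=O(k^\alpha)$. There are $O(\log k)$ rounds, each with $O(k)$ programs,
and all parameters $\sigma$ have $O(k)$ bits. This proves (ii).
\end{proof}

\section{Renormalization of the graph energies}\label{s6}

We assume (HK) and prove Theorem \ref{t5}. The plan is to regard
$E^M\mapsto E^{M+1}$ as a compact holomorphic map whose iterates are
equicontinuous.

For a sequence $X=(X_n)_{n\ge0}$ of complex matrices on $\Sigma^n$, let $\|X\|$
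be the supremum of their operator norms. For $\kappa>0$ put
\[
\|X\|_\kappa=\inf\Big\{\sum_{R=0}^\infty e^{\kappa R}\|X^{(R)}\|:\
X=\sum_{R=0}^\infty X^{(R)},\ X^{(R)}\text{ is $R$-local}\Big\}.
\]
The sequences of finite norm form a Banach algebra $\cA_\kappa$. For each $R$
the $R$-local sequences form a finite-dimensional space, so the inclusion
$\cA_{\kappa'}\subset\cA_\kappa$ is compact for $\kappa'>\kappa$. Cutting the
series at a large $R$ gives
\begin{equation}\label{ehr}
\|X\|_\kappa\le e^{\kappa R}\|X\|+2e^{-(\kappa'-2\kappa)R}\|X\|_{\kappa'},
\qquad
\|X\|_\kappa\le\varepsilon\|X\|_{\kappa'}+C_\varepsilon\|X\|
\end{equation}
for $\kappa<\kappa'$ and $\varepsilon>0$. (The second inequality also follows
from compactness.) Let $\cX_\kappa$ be the closed subspace where $X^T=X$ and
$X1=0$. Since $|X_n(x,y)|\le e^{-\kappa d(x,y)}\|X\|_\kappa$, \eqref{range} gives
\begin{equation}\label{norms}
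c\|X\|\le|X|\le C_\kappa\|X\|_\kappa,\qquad X\in\cX_\kappa .
\end{equation}
Define $\cA'_\kappa$ in the same way, using operators on $\ell(\Sigma^{n+1})$
that are local at level $n$. The shift $X\mapsto(X_{n+1})$ is bounded from
$\cA_\kappa$ to $\cA'_{\kappa/r}$. This gain is the source of compactness.

Let $U:\ell(\Sigma^n)\to\ell(\Sigma^{n+1})$ be the inclusion, and let
$\Pi=1-UQ$. Put $\Phi(X)_n=\Pi X_{n+1}\Pi+1-\Pi$ and
\[
\cR(X)_n=\rho\,U^T\big(X_{n+1}-X_{n+1}\Pi\,\Phi(X)_n^{-1}\Pi X_{n+1}\big)U .
\]
This is $\rho$ times the Schur complement that eliminates $\ker Q$. So
$\cR(E^M)=E^{M+1}$. Write $\cU_s$ for the open $s$-neighborhood of the orbit
$\{E^M\}$ in $\cX_\kappa$.

\begin{lemma}\label{holo}
There are $\kappa,s_0>0$ such that all the iterates $\cR^j$, $j\ge1$, are
holomorphic on $\cU_{s_0}$ and take values in one compact subset of
$\cX_\kappa$. Moreover,
\begin{equation}\label{stab}
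\|\cR^jX-E^{M+j}\|_\kappa\le C_2\|X-E^M\|_\kappa
\qquad\text{if }\|X-E^M\|_\kappa<s_0 .
\end{equation}
\end{lemma}

\begin{proof}
Use Section \ref{s4} in case (b). By \eqref{P} and \eqref{I1},
$cH\le E^M\le CH$. By \eqref{I2}, the $Cq$-local form $\cH_n[\cI_n\,\cdot\,]$
differs from $E^M$ by at most $C\theta^{2q}H$. Telescoping in $q$, the orbit is
bounded in some $\cX_{\kappa_0}$.

As $V^1\le CH$, we have $c\le\Phi(E^M)\le C$. So $1-\Phi(E^M)/C$ has operator
norm at most $1-2\eta$ for some $\eta>0$, and is bounded in $\cA'_{\kappa_0}$.
Apply the first inequality in \eqref{ehr}, choosing $R$ large and then
$\kappa_1<\kappa_0/3$ small. It shows that this operator has norm at most
$1-\eta$ in $\cA'_{\kappa_1}$. Hence $\Phi(E^M)^{-1}$ is bounded in
$\cA'_{\kappa_1}$. Put $\kappa=r\kappa_1$. By the Neumann series there is
$\delta>0$ such that
\begin{equation}\label{gain}
\cR:\cU_\delta\to\cX_{\kappa_1}\quad\text{is bounded and holomorphic.}
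\end{equation}

Next let $|X-E^M|$ be small. Split $\ell(\Sigma^{n+j})$, modulo constants, into
$\ker Q^j$ and its $E^M$-orthogonal complement. In an $E^M$-orthonormal basis,
$X=1+\Delta$ with $\|\Delta\|\le C|X-E^M|$. The Schur complement
\[
1+\Delta_{11}-\Delta_{12}(1+\Delta_{22})^{-1}\Delta_{21}
\]
is within $2\|\Delta\|$ of the identity. Schur complements compose, so
$|\cR^jX-E^{M+j}|\le C|X-E^M|$ for all $j$.

Put $e_j=\|\cR^jX-E^{M+j}\|_\kappa$. As long as $e_j<\delta$, \eqref{gain} and
the Schwarz lemma give $\|\cR^{j+1}X-E^{M+j+1}\|_{\kappa_1}\le Ce_j$. Then the
second inequality in \eqref{ehr} and \eqref{norms} give
$e_{j+1}\le\frac12e_j+Ce_0$. Induction proves \eqref{stab}, with $s_0$ so small
that $C_2s_0<\delta$. The values of all iterates lie in $\cR(\cU_\delta)$, which
is relatively compact in $\cX_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $\Omega$ be the closure of the orbit. It is compact and
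$\cR(\Omega)\subset\Omega$. By Cauchy's estimate, the maps $\cR^j$ are uniformly
Lipschitz on the closure of $\cU_{s_0/2}$. For $s=s_0/(2C_2)$, the set
$\cR(\cU_s)$ is a relatively compact subset of this closure. By the
Arzel\`a--Ascoli theorem, every sequence of iterates has a subsequence that
converges uniformly on $\cU_s$.

Choose a uniformly convergent sequence $\cR^{n_i}$ with
$p_i:=n_{i+1}-n_i\ge n_i\to\infty$. Passing to a subsequence of the $p_i$, we
have $\cR^{p_i}\to\pi$ uniformly on $\cU_s$. On $\Omega$ the map $\pi$ commutes
with $\cR$. Also $\pi\circ\pi=\pi$ on $\Omega$, because
\[
\cR^{2p_i}-\cR^{p_i}=\cR^{p_i-n_i}\circ\cR^{n_{i+1}}-\cR^{p_i-n_i}\circ\cR^{n_i}\to0 .
\]
The holomorphic maps $\cR^{p_i}-\pi$ tend to $0$ uniformly on $\cU_s$. By
Cauchy's estimate we can fix $p=p_i$ such that $\Xi=\cR^p-\pi$ is
$\frac12$-Lipschitz on $\Omega$. For $X\in\Omega$,
\[
\|\cR^pX-\pi\cR^pX\|_\kappa=\|\Xi(X)-\Xi(\pi X)\|_\kappa
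\le\tfrac12\|X-\pi X\|_\kappa .
\]
So $\widetilde E^M=\pi E^M$ satisfies
$\|E^M-\widetilde E^M\|_\kappa\le C2^{-M/p}$.

Finally, the metric $\sup_{j\ge0}\|\cR^jX-\cR^jX'\|_\kappa$ is equivalent to the
norm on the compact set $\pi(\Omega)$, and $\cR$ does not increase it. As
$\cR^{p_i}\to\mathrm{id}$ on $\pi(\Omega)$, the map $\cR$ is an isometry there.
Every orbit of an isometry of a compact metric space is almost periodic, and
$\widetilde E^M=\cR^M\widetilde E^0$. The theorem follows from \eqref{norms}.
\end{proof}

For distinct $x,y\in\Sigma^n$, consider the resistance between the two cells,
with the current spread uniformly over each of them:
\[
R_M(x,y)=\max_{f\in\ell(\Sigma^{n+M})}\frac{(f_x-f_y)^2}{H[f]}
=(\rho^*)^M\max_{a\in\ell(\Sigma^n)}\frac{(a(x)-a(y))^2}{E^M[a]},
\]
where the maxima are over nonconstant functions. Theorem \ref{t5} shows that
$R_M(x,y)/(\rho^*)^M$ is an almost periodic sequence plus $O(\theta^M)$.

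\section{Examples}\label{s7}

\begin{example}[Unit interval]
Let $S_1(\xi)=\xi/2$ and $S_2(\xi)=(\xi+1)/2$. If $d_1,d_2,d_3$ are the
differences of $f$ across the four children of two adjacent cells, the
difference of $Qf$ is $(d_1+2d_2+d_3)/2$. Its square is at most
$d_1^2+2d_2^2+d_3^2$. Thus $E=H$ satisfies \eqref{adm} with $m=1$ and $\rho=2$.
So $\rho_1=\rho^*=2$ and $\beta^*=2$.
\end{example}

\begin{example}[Generalized Sierpi\'nski carpets]
Here $S_i(\xi)=(\xi+e_i)/l$ with an integer $l\ge3$ and $e_i\in\mathbb Z^d$, up
to scaling. The maps $S_x^{-1}S_y$ are lattice translations, so $K$ is of finite
type. Two-sided sub-Gaussian estimates hold by \cite{BB2} (see also
\cite{BBKT}), and hence so does (HK). Since
\[
\beta^*=\frac{\log(N\rho^*)}{\log l},\qquad
d_s=\frac{2\alpha}{\beta^*}=\frac{2\log N}{\log(N\rho^*)},
\]
Corollary \ref{c4} follows from Theorem \ref{t3}. For the standard carpet,
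graphs of level $m+O(1)$ determine $\rho^*$ to within $C\exp(-c\,3^m)$. The same
holds for the Menger sponge. There $\rho^*\le3/4$ by
\cite[Proposition 5.1]{BB2}, so $\beta^*<\alpha$, which is outside the range of
\cite{KL}.
\end{example}

\begin{example}[A rectangle]\label{rect}
A rectangle with side ratio $\sqrt2$ is the union of two copies of itself,
scaled by $1/\sqrt2$ and turned through a right angle. It satisfies (HK) with
$\beta=2$, and $\rho^*=1$. The cells of level $n$ form a grid, in which the
ratio of the number of columns to the number of rows is $\mu=1$ for even $n$ and
$\mu=2$ for odd $n$. Diagonal neighbors are joined. Map the rectangle affinely
onto the unit square. Along each parity, the usual convergence of finite
differences gives the limit energy $3\int(\mu^{-1}u_{\xi_1}^2+\mu u_{\xi_2}^2)$.
The resistance between the two halves therefore tends to $\mu/9$, that is,
alternately to $1/9$ and $2/9$. So the almost periodic sequence in Theorem
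\ref{t5} cannot in general be replaced by a constant.
\end{example}

\section{Remarks and open problems}\label{s8}

We have not implemented the algorithm, and we claim no new numerical value for
the carpet. Nor have we tried to optimize the degree of the polynomial in
Theorem \ref{t3}. A faster version might follow from iterating $\cR$ on local
forms, and using Lemma \ref{cert} only to check the result.

Our results do not decide which self-similar sets carry a Laplacian. Without
(HK), Theorem \ref{t1} still gives upper bounds that converge to $\beta^*$, and
any output of the algorithm is correct, but we do not assert that it halts. The
finite type condition is what makes the programs finite. We do not know how to
proceed without it.

The same questions can be asked for $p$-energies, and through them for the
conformal dimension of the carpet \cite{Kw}. Both Proposition \ref{loc} and the
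description of a local energy by polynomially many numbers use that the energy
is quadratic. It would be interesting to know whether the conformal dimension
can also be computed in polynomial time.

\end{document}
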